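\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.54cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PPP}{\mathbf{P}}
\newcommand{\EEE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A sharp threshold in the Bouchaud-Anderson model]{A sharp threshold for complete localisation\\ in the Bouchaud-Anderson model}
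\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muirhead, Pymar and dos Santos proved that the Bouchaud-Anderson model with double-exponential potential completely localises if the traps are unbounded and bounded away from zero. They conjectured that heavy enough traps also localise lighter-tailed potentials, and that two sites suffice almost surely. We prove both conjectures for potentials with a regular upper tail, with no lower bound on the traps. For unbounded potentials in dimensions $d\ge2$ we identify the threshold on the trap distribution at which complete localisation breaks down, including its constant. In particular, bounded traps can localise the double-exponential model if they are not bounded away from zero. Taking constant traps, we obtain a two-cities theorem for the parabolic Anderson model with Weibull potential.
\end{abstract}
\maketitle

\section{Introduction}

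Let $\xi$ and $\sigma$ be independent i.i.d.\ fields on $\ZZ^d$, with values in $\RR$ and $(0,\infty)$ respectively, and with joint law $\PPP$. The Bouchaud-Anderson model (BAM) with \emph{potential} $\xi$ and \emph{trapping landscape} $\sigma$ is the equation
\[
\partial_t u=\Delta(\sigma^{-1}u)+\xi u,\qquad u(0,\cdot)=\id_{\{0\}},
\]
where $\Delta f(x)=\frac1{2d}\sum_{|y-x|=1}(f(y)-f(x))$ and $|\cdot|$ is the $\ell^1$-norm. We study the Feynman-Kac solution and its total mass,
\[
u(t,z)=\EE_0\Big[\ee^{\int_0^t\xi(X_s)\dd s}\id\{X_t=z\}\Big],\qquad U(t)=\sum_z u(t,z).
\]
Here $X$ waits at $x$ for an exponential time of mean $\sigma(x)$ and then jumps to a uniformly chosen neighbour. Constant $\sigma$ gives the parabolic Anderson model (PAM).

Let $Z_t$ and $Z'_t$ be the sites of the largest and second largest values of $u(t,\cdot)$, with ties broken by a fixed rule. The model \emph{completely localises} if, as $t\to\infty$,
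\begin{equation}\label{e:CL}
u(t,Z_t)/U(t)\to1\quad\text{in probability},
\end{equation}
and it has the \emph{two-cities property} if
\begin{equation}\label{e:TC}
\big(u(t,Z_t)+u(t,Z'_t)\big)/U(t)\to1\quad\text{almost surely}.
\end{equation}
In this paper we determine how deep the traps must be for these properties to hold.

\subsection{Localisation in the PAM and BAM}

For the PAM with Pareto potential, \eqref{e:CL} and \eqref{e:TC} were proved in \cite{KLMS}; see \cite{Si} for recent refinements. For Weibull potentials \eqref{e:CL} is due to \cite{ST,FM}, and \eqref{e:TC} was conjectured in \cite{ST} for shape parameters less than $2$. For double-exponential potentials \eqref{e:CL} fails, and the mass spreads over one island of bounded size \cite{GKM,BKS}.

The BAM was introduced in \cite{MP}, where \eqref{e:CL} is proved for Weibull potentials and a class of traps bounded away from zero. The work closest to ours is that of Muirhead, Pymar and dos Santos \cite{MPS}. Their Theorem~1.1 gives \eqref{e:CL}, and a scaling limit for $Z_t$, when $d\ge2$, the potential is double-exponential, and the traps are unbounded and bounded away from zero. They ask how far the last condition can be weakened. They also conjecture that \eqref{e:TC} holds in their setting, and that \eqref{e:CL} holds for unbounded potentials with lighter tails if the traps are heavy enough. We know of no later progress on these three questions.

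\subsection{Our results}

\subsubsection{Assumptions}
We describe the two distributions by their upper quantiles
\[
a(\ell):=\inf\{r:\PPP(\xi(0)>r)\le \ee^{-\ell}\},\qquad b(\ell):=\inf\{r:\PPP(\sigma(0)>r)\le \ee^{-\ell}\},\qquad \ell>0,
\]
and write $\delta_\sigma$ and $\bar\sigma$ for the essential infimum and supremum of $\sigma(0)$. We assume throughout:

\begin{itemize}
\item[(R)] For large $\ell$ the function $a$ is differentiable, and $\rho(\ell):=\ell a'(\ell)$ is positive and regularly varying with some index $\kappa\in\RR$.
\end{itemize}

Weibull and Gaussian potentials satisfy (R) with $\kappa>0$. The double-exponential assumption (A.1) of \cite{MPS} is the case $\rho(\ell)\to\varrho\in(0,\infty)$. Lighter unbounded tails have $\kappa=0$ and $\rho(\ell)\to0$, while $\kappa<0$ forces the potential to be bounded above. These four cases parallel the universality classes of \cite{HKM}.

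If $d\ge2$ there is no other standing assumption on $\xi$ or $\sigma$. If $d=1$ we also assume that
\begin{equation}\label{e:d1}
\EEE\ln\big(1+\sigma(0)(1+\xi(0)^-)\big)<\infty .
\end{equation}
The quantity that governs localisation is
\[
\theta(\ell):=\rho(\ell)\,b(\ell).
\]

\subsubsection{General results}

\begin{theorem}[Complete localisation and two cities]\label{t:1}
Suppose that $\theta(\ell)\to\infty$. Then \eqref{e:CL} and \eqref{e:TC} hold. If in addition $\xi(0)$ is unbounded above, and
\[
a_t:=a(d\ln t),\qquad d_t:=a'(d\ln t),\qquad r_t:=t\,d_t/\ln a_t,
\]
then $Z_t/r_t$ converges in law to the distribution on $\RR^d$ with density $2^{-d}\ee^{-|x|}$.
\end{theorem}

For double-exponential potentials, $\theta(\ell)\to\infty$ just means $\bar\sigma=\infty$. So Theorem~\ref{t:1} contains \cite[Theorem~1.1]{MPS}, removes its hypothesis $\delta_\sigma>0$, and adds \eqref{e:TC}.

If $\PPP(\sigma(0)>r)\ge\ee^{-r^\mu}$ for some $\mu>0$ and all large $r$, the theorem applies to \emph{every} unbounded potential satisfying (R), however light its tail. It then also applies to the bounded potential with $\PPP(\xi(0)>-r)=\ee^{-r^{-\gamma}}$, provided that $\gamma>\mu$.

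If $\rho(\ell)\to\infty$ the theorem applies to all traps, constant ones included. This proves the conjecture of \cite{ST}, for every shape parameter.

\subsubsection{The sharp threshold}
We next consider the case $\rho(\ell)\not\to\infty$. The threshold involves a capacity $q(\ell)$ and a constant $\vartheta_d$.

Let $q_d$ be the probability that simple random walk on $\ZZ^d$ never returns to its starting point. Let $n(\ell)$ be the largest integer $n\ge1$ such that
\begin{equation}\label{e:n}
\PPP\big(\sigma(0)(a(\ell)-\xi(0))\le 1/n\big)^n\ge\ee^{-\ell},
\end{equation}
and set
\[
q(\ell):=q_d\quad\text{if }d\ge3,\qquad q(\ell):=\pi/\ln n(\ell)\quad\text{if }d=2.
\]

Let $\Gamma(x,y)$ be the probability that simple random walk from $x$ ever visits $y$, with $\Gamma(x,x)=1$. A \emph{profile} is a function $w:A\to(0,\infty)$ on a finite set $A\subset\ZZ^d$. Write $\nu(w)$ for the largest eigenvalue of the matrix $(\sqrt{w(x)w(y)}\,\Gamma(x,y))_{x,y\in A}$, and define
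\begin{equation}\label{e:crit}
\vartheta_d:=\sup\Big\{\vartheta>0:\ \sum_{x\in A}\ee^{(w(x)-1)/\vartheta}<1\text{ for some profile $w$ with }\nu(w)>1\Big\}.
\end{equation}
We show in Lemma~\ref{l:var} that
\begin{equation}\label{e:critbounds}
\frac{1-q_d}{(2-q_d)\ln2}\le\vartheta_d\le\frac1{2\ln2};\qquad\text{in particular}\quad\vartheta_2=\frac1{2\ln 2}.
\end{equation}

\begin{theorem}[Sharp threshold]\label{t:2}
Let $d\ge2$, $\kappa=0$ and $\rho(\ell)\to\varrho\in[0,\infty)$.
\begin{enumerate}
\item Suppose that $\varrho\,\delta_\sigma>0$. If $\bar\sigma=\infty$ then \eqref{e:CL} and \eqref{e:TC} hold. If $\bar\sigma<\infty$ then \eqref{e:CL} fails.
\item Suppose that $\varrho\,\delta_\sigma=0$.
\begin{enumerate}
\item If $\liminf_{\ell\to\infty}\theta(\ell)/q(\ell)>\vartheta_d$, then \eqref{e:CL} and \eqref{e:TC} hold.
\item If $\limsup_{\ell\to\infty}\theta(\ell)/q(\ell)<\vartheta_d$, then \eqref{e:CL} fails.
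\end{enumerate}
\end{enumerate}
\end{theorem}

In part (2) we have $n(\ell)\to\infty$, and $\ln n(\ell)\sim\ln(1/\rho(\ell))$ if $\delta_\sigma>0$ (Lemma~\ref{l:n}). So for $d=2$ and $\delta_\sigma>0$ the threshold is $\theta\ln(1/\rho)=\pi/(2\ln2)$.

As an example, let $d\ge3$ and $p>1$, and suppose that for large $r$
\[
\PPP(\xi(0)>r)=\exp(-\ee^{r^p}),\qquad \PPP(\sigma(0)>r)=\exp(-\ee^{(r/\beta)^{p'}}).
\]
The model completely localises if $1/p+1/p'>1$, and does not if $1/p+1/p'<1$. For conjugate exponents the transition is at $\beta=p\,q_d\vartheta_d$.

For the potentials of \cite{MPS} we obtain the following.

\begin{corollary}[Double-exponential potentials]
Let $d\ge2$ and $\rho(\ell)\to\varrho\in(0,\infty)$. Complete localisation holds if $\bar\sigma=\infty$, and fails if $0<\delta_\sigma\le\bar\sigma<\infty$. If $\delta_\sigma=0$ and $d=2$, it always holds. If $\delta_\sigma=0$ and $d\ge3$, it holds when $\varrho\bar\sigma>q_d\vartheta_d$ and fails when $\varrho\bar\sigma<q_d\vartheta_d$.
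\end{corollary}

We do not treat potentials violating (R), nor the case in which $\theta/q$ approaches $\vartheta_d$ or oscillates across it. For $d=1$, for $\kappa<0$, and when $\rho(\ell)$ has no limit, we only prove the sufficient condition of Theorem~\ref{t:1}.

\subsection{Overview of the remainder of the paper}
Section~\ref{s:over} deduces \eqref{e:CL} and \eqref{e:TC} from three propositions. Section~\ref{s:prelim} collects general estimates, and the propositions are proved in Sections~\ref{s:peaks} and~\ref{s:comp}. Section~\ref{s:fail} proves the negative statements of Theorem~\ref{t:2}, and Section~\ref{s:limit} the scaling limit.

\subsection{Notation and terminology}
We realise the fields as $\xi(x)=a(E_x)$ and $\sigma(x)=b(F_x)$, where all $E_x,F_x$ are independent standard exponential variables. The \emph{cost} of a set $A$ is $\sum_{x\in A}(E_x+F_x)$. We write $B_r(x)$ for the $\ell^1$-ball, and $B_r:=B_r(0)$.

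The parameter $T$ runs over the powers of $2$, and \emph{eventually} means almost surely for all large such $T$. We set
\[
\ell:=d\ln T,\qquad L:=T\ee^{\sqrt\ell},\qquad\Lambda:=B_L,\qquad k:=\ell^{|\kappa|+1},
\]
and abbreviate $\rho=\rho(\ell)$, $q=q(\ell)$, $n=n(\ell)$. For a small constant $c>0$, fixed in Proposition~\ref{p:peaks}, we also set
\[
S:=T^c,\qquad R:=T^{2c},\qquad\eta:=T^{-c/2}.
\]
Constants $C$ may change from line to line but do not depend on $T$. By the uniform convergence theorem for regularly varying functions \cite{BGT},
\begin{equation}\label{e:RV}
a(x\ell)-a(\ell)=\rho\Big(\int_1^xy^{\kappa-1}\dd y+o(1)\Big)\quad\text{locally uniformly in }x>0.
\end{equation}
Moreover $\rho=T^{o(1)}$, and both $\rho$ and $a(x\ell)$ are $o(k)$.

For a finite set $D$ and a potential $V$, let
\[
p^{D,V}_s(x,y):=\EE_x\big[\ee^{\int_0^sV(X_r)\dd r};\,X_s=y,\ X_{[0,s]}\subset D\big],\qquad m_s^{D,V}(x):=\sum_yp_s^{D,V}(x,y).
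\]
With $\cE(v):=-\langle v,\Delta v\rangle=\frac1{2d}\sum_{\text{edges }xy}(v(x)-v(y))^2$, the principal Dirichlet eigenvalue is
\begin{equation}\label{e:RR}
\lambda^V(D):=\max\Big\{\sum\sigma Vv^2-\cE(v):\ \operatorname{supp}v\subset D,\ \sum\sigma v^2=1\Big\}.
\end{equation}
We omit $V$ when $V=\xi$, and put $u_\Lambda(t,z):=p_t^\Lambda(0,z)$ and $U_\Lambda(t):=m^\Lambda_t(0)$.

\subsection{Heuristics}
This subsection is not used in the proofs. By time $T$ the walk can find any local configuration of cost less than about $\ell$. Suppose that $\kappa=0$ and $\varrho\delta_\sigma=0$. Then a group of sites can be surrounded, at negligible cost, by a large region where $\sigma(\lambda-\xi)\approx0$. The group produces the eigenvalue $\lambda$ once $w=\sigma(\xi-\lambda)/q$ satisfies $\nu(w)\ge1$. With traps of depth $b(\ell)$, its cost is proportional to $\sum_x\ee^{w(x)q/\theta}$. A single site needs $w=1$, so \eqref{e:crit} marks the point where a single site stops being the cheapest choice.

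It then remains to show that one peak beats all others. The usual route \cite{BKS,MP,MPS} is to compute the contribution of each peak. We avoid this computation. Raising the potential at a peak by $h$ multiplies its contribution by about $\ee^{ht}$, and hardly affects the others. So a tie between two peaks has probability about $1/t$, and a tie between three about $1/t^2$, which is integrable. This averaging is in the spirit of the estimates of Wegner and Minami \cite{We,Mi}. A different anti-concentration argument, based on the positions of the islands, was used for Bernoulli obstacles in \cite{DX2}.

\section{Overview of the proof}\label{s:over}

We refer to the hypothesis of Theorem~\ref{t:1} as \emph{Case I}, and to that of Theorem~\ref{t:2}(2a) as \emph{Case II}. The positive statement in Theorem~\ref{t:2}(1) belongs to Case I. In this section we assume that one of the two cases holds.

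\subsection{The peaks}
The first step shows that all large eigenvalues come from a sparse set of sites, each much higher than its surroundings.

\begin{proposition}\label{p:peaks}
Fix $K\ge10$. There are constants $c\in(0,\frac1{20d})$, $\eps\in(0,\frac c{10d})$ and $c_0>0$, and deterministic scales $\lambda^-\in[a(c_0\ell),a(\ell)]$ and $\gamma\asymp\rho$, with the following property. Let $\lambda^+:=\lambda^-+\eps\rho/5$ and
\[
\Pi:=\{z\in\Lambda:\ \xi(z)>\lambda^-,\ (1-\eps)\ell<E_z+F_z\le2\ell\},
\]
and let $\check\xi$ equal $\lambda^-$ on $\Pi$ and $\xi$ elsewhere. Then eventually:
\begin{itemize}
\item[(P1)] $U_\Lambda(t)\ge\ee^{t\lambda^+}$ for all $t\in[T,2T]$;
\item[(P2)] $\lambda^{\check\xi}(\Lambda\cap B_R(x))\le\lambda^-$ for all $x\in\Lambda$;
\item[(P3)] $\xi\le\lambda^-+\gamma/K$ on $\Lambda$, and $\xi\le\lambda^--\gamma$ on $B_{2R}(z)\setminus\{z\}$ for all $z\in\Pi$.
\end{itemize}
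In Case I, $\lambda^-=a((1-\eps)\ell)$ and $\lambda^--\gamma\le a(\ell/2)$.
\end{proposition}

We call the sites of $\Pi$ \emph{peaks}. By (P3) they are more than $2R$ apart.

\subsection{Path decomposition}
As in \cite{BKS,DX1}, we sort paths by the best peak they visit. For $z\in\Pi$ let
\[
\lambda_z:=\lambda(\Lambda\cap B_{2R}(z)),\qquad D_z:=\Lambda\setminus\{y\in\Pi:\lambda_y>\lambda_z\},
\]
and let $\Pi^*:=\{z\in\Pi:\lambda_z\ge(\lambda^-+\lambda^+)/2\}$. Define a probability measure on paths by
\[
Q_t(\cdot):=U_\Lambda(t)^{-1}\,\EE_0\big[\ee^{\int_0^t\xi(X_s)\dd s};\ X_{[0,t]}\subset\Lambda,\ \cdot\,\big].
\]
Let $\cA_z:=\{z\in X_{[0,t]}\subset D_z\}$, and let $J_t(A)$ be the time spent in $A$ up to time $t$.

\begin{proposition}\label{p:paths}
Eventually $|\Pi|\le T^{2d\eps}$, and for all $t\in[T,2T]$ and $z\in\Pi^*$:
\begin{itemize}
\item[(i)] $Q_t\big(\bigcup_{y\in\Pi^*}\cA_y\big)\ge1-\ee^{-\sqrt T}$ and $Q_t\big(J_t(\Pi)\le2T^{1-c}\big)\le\ee^{-\sqrt T}$;
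\item[(ii)] $Q_t(\cA_z,\,X_t=z)\ge(1-2/K)^2Q_t(\cA_z)$, and $p^\Lambda_s(z,z)\ge(1-2/K)\ee^{s\lambda_z}$ for all $s\ge0$;
\item[(iii)] $Q_t[J_t(\Pi\setminus\{z\});\cA_z]\le T^cQ_t(\cA_z)$.
\end{itemize}
\end{proposition}

\subsection{Absence of ties}
Distinct sites $z_0,\dots,z_j$ are \emph{tied} at time $t$ if $Q_t(\cC_i)\ge T^{-2}$ for each $i$, where
\[
\cC_i:=\Big\{J_t(z_i)\ge T^{1-c},\ \sum_{i'\ne i}J_t(z_{i'})\le\tfrac14T^{1-c}\Big\}.
\]

\begin{proposition}\label{p:ties}
For $j\in\{1,2\}$, all large $T$ and all $t\in[T,2T]$,
\[
\PPP(\text{some $j+1$ peaks are tied at time }t)\le T^{-j(1-2c)}.
\]
\end{proposition}

\begin{proof}[Proof of \eqref{e:CL} and \eqref{e:TC} in Cases I and II]
Fix $K$, and suppose that the conclusions of Propositions~\ref{p:peaks} and~\ref{p:paths} hold. Call $z\in\Pi^*$ \emph{heavy} at time $t\in[T,2T]$ if $Q_t(\cA_z)\ge1/T$. By (i), (ii) and the bound on $|\Pi|$,
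\begin{equation}\label{e:heavy}
\sum_{z\text{ heavy}}u_\Lambda(t,z)\ge\big((1-2/K)^2-o(1)\big)U_\Lambda(t).
\end{equation}
If $z$ is heavy, then (iii), Markov's inequality and (i) give
\[
Q_t\big(J_t(z)\ge T^{1-c},\ J_t(\Pi\setminus\{z\})\le\tfrac14T^{1-c}\big)\ge\tfrac1{2T}-\ee^{-\sqrt T}\ge T^{-2}.
\]
So any distinct heavy peaks are tied. By Proposition~\ref{p:ties} with $j=1$, the probability that there are two heavy peaks at time $t$ tends to $0$. Since $U_\Lambda(t)\sim U(t)$ by Lemma~\ref{l:speed}, and $K$ is arbitrary, \eqref{e:CL} follows.

Now take $j=2$ and sum over a grid of mesh $T^{-c}$ in $[T,2T]$. The total is $O(T^{-1+5c})$, so eventually there are at most two heavy peaks at every grid time $t$. For $0\le s\le T^{-c}$ and $z\in\Pi^*$, (ii) and (P3) give
\[
u_\Lambda(t+s,z)\ge(1-2/K)\ee^{s\lambda^-}u_\Lambda(t,z),\qquad U_\Lambda(t+s)\le\ee^{s(\lambda^-+\gamma/K)}U_\Lambda(t).
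\]
As $\gamma T^{-c}\to0$, \eqref{e:heavy} shows that at all times in $[T,2T]$ at most two peaks carry a fraction $(1-2/K)^3-o(1)$ of the mass. Letting $K\to\infty$ proves \eqref{e:TC}.
\end{proof}

\begin{remark}
One site does not suffice in \eqref{e:TC}. The proof shows that $Z_t$ is eventually a peak, so it changes at arbitrarily large times. By continuity in $t$, $u(t,Z_t)\le U(t)/2$ at arbitrarily large times.
\end{remark}

\section{Preliminary results}\label{s:prelim}

This section uses only (R), and \eqref{e:d1} if $d=1$.

\subsection{Properties of the random environments}

\begin{lemma}\label{l:cost}
Almost surely $\max_{x\in\Lambda}(E_x+F_x)\le(1+o(1))\ell$. For fixed $c$ and $N$, eventually every set of at most $N$ sites in a ball $B_{2R}(x)$, $x\in\Lambda$, has cost at most $(1+3Nc)\ell$.
\end{lemma}

\begin{proof}
There are $\ee^{(1+o(1))\ell}$ sites in $\Lambda$, and at most $\ee^{(1+2Nc+o(1))\ell}$ such sets. A given set has cost above $y\ell$ with probability $\ee^{-(y+o(1))\ell}$. Apply the Borel-Cantelli lemma.
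\end{proof}

Given a large constant $K_0$, call $x$ \emph{ordinary} if $|\xi(x)|\le K_0$ and $1/K_0\le\sigma(x)\le K_0$.

\begin{lemma}\label{l:speed}
Let $\alpha\in(0,\frac12]$ and let $K_0$ be large enough. Eventually:
\begin{itemize}
\item[(i)] every self-avoiding path of $j\ge\ell^2$ sites starting in $\Lambda$ has at least $(1-\alpha)j$ ordinary sites;
\item[(ii)] $\PP_x(X_{[0,s]}\not\subset B_r(x))\le\ee^{-r}$ for all $x\in\Lambda$ and $r\ge\ell^2\vee Cs$;
\item[(iii)] $U(t)=(1+o(1))U_\Lambda(t)$ uniformly in $t\le2T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be the probability that a site is not ordinary. For a given starting point and given $j$, (i) fails with probability at most $(4d)^jp^{\alpha j}\le\ee^{-j}$. Now use a union bound.

By (i) and loop erasure, a walk leaving $B_r(x)$ has waited at $r/2$ or more ordinary sites. Given the jump chain, these waiting times are independent exponentials of mean at least $1/K_0$. So the probability in (ii) is at most $\ee^{Cs}(1+C/K_0)^{-r/2}$, and we take $C=\ee^4K_0$. In particular $X$ does not explode.

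Almost surely $\max_{B_r}\xi\le(\ln r)^{|\kappa|+1}$ for large $r$. For $r=2^jL$, $j\ge0$, the paths that leave $B_r$ but not $B_{2r}$ therefore contribute at most $\exp\{2T(\ln2r)^{|\kappa|+1}-r\}\le\ee^{-r/2}$ to $U(t)$. Since $U_\Lambda(t)\ge\ee^{t(\xi(0)-1/\sigma(0))}$ and $L/T\to\infty$, (iii) follows.
\end{proof}

\subsection{General properties of Bouchaud-Anderson operators}
The kernel $p^{D,V}_s$ is that of $\ee^{sH}$, where $H=\sigma^{-1}\Delta+V$ with zero boundary conditions outside $D$. The operator $H$ is self-adjoint on $\ell^2(D,\sigma)$. So if $v\ge0$ is a maximiser in \eqref{e:RR}, then
\begin{equation}\label{e:diag}
\sigma(x)v(x)^2\,\ee^{s\lambda^V(D)}\le p_s^{D,V}(x,x)\le\ee^{s\lambda^V(D)}.
\end{equation}
The next bound does not involve $\sigma$, which is why we need no bounds on the traps.

\begin{lemma}\label{l:mass}
If $\lambda^V(D)\le\mu$ and $V\le\mu+M$ on $D$, with $M\ge0$, then
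\[
m_s^{D,V}(x)\le C|D|(1+Ms)\ee^{\mu s}\qquad\text{for all }x\in D,\ s>0,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $\mu':=\mu+1/s$, $W:=(V-\mu')^+$ and $f:=(\mu'-H)^{-1}W\ge0$. On $D$ we have $(\mu'-H)(1+f)\ge\mu'-V+W\ge0$. Hence $m_s^{D,V}\le\ee^{sH}(1+f)\le\ee^{\mu's}(1+f)$, and it remains to bound $f$.

Testing \eqref{e:RR} with a point mass gives $\sigma W\le1$. So the norms in $\ell^2(D,\sigma)$ satisfy $\|W\|^2\le M|D|$ and $\|f\|\le s\|W\|$. Therefore
\[
\cE(f)=\sum\sigma Wf+\sum\sigma(V-\mu')f^2\le|D|(Ms+M^2s^2).
\]
The Cauchy-Schwarz inequality along a straight path leaving $D$ gives $\max f^2\le2d|D|\,\cE(f)$, which completes the proof.
\end{proof}

\begin{lemma}\label{l:glob}
Eventually the following holds for all $D\subset\Lambda$, $V\le k$ and $|\mu|\le k$. If $\lambda^V(D\cap B_R(x))\le\mu$ for every $x\in D$, then $\lambda^V(D)\le\mu+C\ell/S\le\mu+\eta/2$.
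\end{lemma}

\begin{proof}
Split paths from $x$ according to whether they leave $B_R(x)$ by time $S$. Lemmas~\ref{l:mass} and~\ref{l:speed}(ii) give $m_S^{D,V}(x)\le T^C\ee^{\mu S}+\ee^{kS-R}\le2T^C\ee^{\mu S}$. Finally, $\ee^{S\lambda^V(D)}\le\max_xm_S^{D,V}(x)$.
\end{proof}

\subsection{Lower bounds on the solution}
Let $0=x_0,\dots,x_j=x$ be a nearest-neighbour path in $\Lambda$. If $\lambda\in\RR$, $h\ge1\vee|\lambda|$ and $t\ge j/h$, then
\begin{equation}\label{e:path}
u_\Lambda(t,x)\ge\ee^{t\lambda}\,\inf_{s\le t}\big(\ee^{-s\lambda}p_s^\Lambda(x,x)\big)\prod_{i<j}\frac1{2d\,\ee\,\big(1+\sigma(x_i)(h+\xi(x_i)^-)\big)}.
\end{equation}
To see this, force the walk to follow the path and to wait at $x_i$ for at most $1/(h+\xi(x_i)^-)$, and use $1-\ee^{-y}\ge y/(1+y)$.

\begin{lemma}\label{l:plant}
Fix $\eps\in(0,1)$. For $T$ in an infinite set of powers of $2$, let an integer $0\le r\le\ell$ and a level $|\lambda|\le k$ be given. Suppose that the event
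\begin{equation}\label{e:plant}
\lambda(B_r)\ge\lambda\qquad\text{and}\qquad\sigma(\lambda-\xi)\le\ell\ \text{ on }B_r
\end{equation}
has probability at least $\ee^{-(1-\eps)\ell}$. Then eventually, along this set, there is $x\in\Lambda$ with $\sigma(x)(\lambda-\xi(x))\le\ell$ and
\[
\ln u_\Lambda(t,x)\ge t\lambda-T^{1-\eps/3}\qquad\text{for all }t\in[T,2T].
\]
\end{lemma}

\begin{proof}
Let $T':=T^{1-\eps/2}$, and suppose first that $d\ge2$. Take $K_0$ so large that ordinary sites percolate in a half-space and the $*$-clusters of non-ordinary sites have exponential tails. (Two sites are $*$-adjacent if their $\ell^\infty$-distance is $1$.) Eventually all such clusters meeting $\Lambda$ have diameter less than $\ell^2$. Call a site \emph{anchored} if an ordinary path leads from it to distance $\ell^3$.

For a finite $*$-connected set, the sites that are $*$-adjacent to it and joined to infinity in its complement form a connected set \cite{Ke,Ti}. Hence any two anchored sites of $B_{T'}$ are joined by an ordinary path of length at most $T'\ell^C$: follow a shortest lattice path, and go round each cluster that it meets.

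The ball $B_{T'}$ contains $T'^d\ell^{-C}$ disjoint balls of radius $2\ell^3$. Call such a ball, with centre $y$, successful if \eqref{e:plant} holds on $B_r(y)$ and $y+(r+1)e_1$ is anchored by a path in the half-space $\{x:x_1>y_1+r\}$. These events are independent and have probability at least $\ee^{-(1-\eps)\ell}/C$. So eventually some ball is successful. The origin is a fixed finite distance from an infinite ordinary cluster. We thus get a path from $0$ to $B_r(y)$ of length at most $T'\ell^C$, for which the product in \eqref{e:path}, with $h=k$, is at least $\exp(-T'\ell^C)$. If $d=1$, the straight path to a translate of \eqref{e:plant} in $B_{T'}$ has the same properties, by \eqref{e:d1} and the law of large numbers.

By \eqref{e:diag}, some $x\in B_r(y)$ satisfies $p_s^\Lambda(x,x)\ge\ee^{s\lambda}/|B_r|$ for all $s$. Continue the path to $x$ inside $B_r(y)$, in at most $2r$ steps. Each site with $\sigma\le T$ contributes a factor at least $T^{-2}$ to \eqref{e:path}. If we meet a site with $\sigma>T$, we stop and take it as $x$ instead; it satisfies $p_s^\Lambda(x,x)\ge\ee^{s(\xi(x)-1/\sigma(x))}\ge\ee^{s\lambda-4\ell}$ for $s\le2T$. In both cases \eqref{e:path} gives the claim.
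\end{proof}

\section{Structure of the peaks}\label{s:peaks}

\subsection{Capacity estimates}\label{ss:cap}
In this subsection we assume the setting of Theorem~\ref{t:2}(2). The integral in \eqref{e:RV} is then $\ln x$.

We use three standard facts, which follow from the variational description of Green functions and their asymptotics \cite{LL}. All test functions have finite support. If $d\ge3$, the Green function is $\Gamma/q_d$, so for every profile $w$
\begin{equation}\label{e:G3}
\sup_{v\ne0}\ \sum wv^2\big/\cE(v)=\nu(w)/q_d .
\end{equation}
If $d=2$, then $\nu(w)=\sum w$, and as $m\downarrow0$ and $r\to\infty$,
\begin{equation}\label{e:G2}
\inf_{v(0)=1}\Big\{\cE(v)+m\sum v^2\Big\}\sim\frac\pi{\ln(1/m)},\qquad\min_{v(0)=1,\ \operatorname{supp}v\subset B_r}\cE(v)\sim\frac\pi{2\ln r}.
\end{equation}

\begin{lemma}\label{l:n}
We have $n\to\infty$, $\PPP(\sigma(0)(a(\ell)-\xi(0))\le1/n)\to0$ and $n=o(\ell)$. For fixed $x\in(0,1)$ we have $q(\ell)\le(1+o(1))q(x\ell)$. If $\delta_\sigma>0$ then $\ln n\sim\ln(1/\rho)$.
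\end{lemma}

\begin{proof}
An integer $j$ satisfies \eqref{e:n} whenever, for some $s_0$,
\begin{equation}\label{e:nsuff}
s_0\big(a(\ell)-a(\ell/(2j))\big)\le1/j\qquad\text{and}\qquad\PPP(\sigma(0)\le s_0)^j\ge\ee^{-\ell/2}.
\end{equation}
As $\varrho\delta_\sigma=0$, we can choose $s_0>\delta_\sigma$ with $s_0\varrho$ arbitrarily small. So every fixed $j$ works for large $\ell$, and $n\to\infty$. The $\limsup$ of the probability in the statement is then at most $\PPP(\xi(0)\ge a(\ell_1))=\ee^{-\ell_1}$ for every large $\ell_1$, so it is zero. By \eqref{e:n}, $n=o(\ell)$.

Let $n':=n(x\ell)$. If $\xi(0)\le a(x\ell/2)$, then $a(\ell)-\xi(0)\le C(a(x\ell)-\xi(0))$ by \eqref{e:RV}. Thus
\[
\PPP\big(\sigma(0)(a(\ell)-\xi(0))\le C/n'\big)\ge\ee^{-x\ell/n'}-\ee^{-x\ell/2}\ge\ee^{-\ell/n'}.
\]
So $n\ge\lfloor n'/C\rfloor$, which gives the claim about $q$.

If $\delta_\sigma>0$ then $\rho\to0$ and $\rho=\ell^{o(1)}$. For small $\alpha>0$ and $j=\lfloor\rho^{\alpha-1}\rfloor$, Potter's bounds \cite{BGT} give $a(\ell)-a(\ell/(2j))\le C\rho j^\alpha$, so \eqref{e:nsuff} holds. For $j=\lceil1/\rho\rceil$, the event in \eqref{e:n} forces $\xi(0)\ge a(\ell)-\rho/\delta_\sigma$. This has probability at most $\ee^{-\ell/C}$, so \eqref{e:n} fails.
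\end{proof}

\begin{lemma}\label{l:var}
The bounds \eqref{e:critbounds} hold. For each $\vartheta_1>\vartheta_d$ there is $c_1>0$ such that
\[
\sum_{x\in A}\ee^{(w(x)-1)/\vartheta}\ge1+c_1
\]
for all $\vartheta\ge\vartheta_1$ and all profiles $w:A\to(0,1]$ with $\nu(w)>1$.
\end{lemma}

\begin{proof}
A constant profile $w$ on two neighbouring sites has $\nu(w)=(2-q_d)w$, which gives the lower bound. A profile as in \eqref{e:crit} has $w<1$ and $\sum w\ge\nu(w)>1$, so $j:=|A|\ge2$. By Jensen's inequality $j\ee^{(1/j-1)/\vartheta}<1$, so $\vartheta<(1-1/j)/\ln j\le1/(2\ln2)$.

For the second claim we may assume $\vartheta=\vartheta_1$, by monotonicity. Fix $\vartheta_0\in(\vartheta_d,\vartheta_1)$, and put $\alpha:=\vartheta_0/\vartheta_1$ and $p_x:=\ee^{(w(x)-1)/\vartheta_0}\in[\ee^{-1/\vartheta_0},1]$. Then $\sum p_x\ge1$ and $|A|\ge2$. If all $p_x\ge\frac12$, then $\sum p_x^\alpha\ge2^{1-\alpha}$. If some $p_y<\frac12$, then $\sum p_x^\alpha\ge1+p_y^\alpha-p_y\ge1+\ee^{-1/\vartheta_0}(2^{1-\alpha}-1)$.
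\end{proof}

Set $C_0:=2+1/\vartheta_d$ and $c_0:=\ee^{-2C_0-1}$. Then $a(c_0\ell)<a(\ell)-2C_0\rho$ for large $\ell$.

\begin{lemma}\label{l:cap}
There is a deterministic scale $\tilde q\sim q$, equal to $q$ if $d\ge3$, such that eventually, for all $\lambda\ge a(\ell)-C_0\rho$ and all $v$ supported in $\Lambda$,
\[
\cE(v)+\sum\sigma(\lambda-\xi)^+v^2\ge\tilde q\,\max v^2 .
\]
\end{lemma}

\begin{proof}
For $d\ge3$ this follows from \eqref{e:G3}. Let $d=2$. Call a site \emph{damping} if $\xi\le a(\ell)-2C_0\rho$ and $\sigma(a(\ell)-\xi)>1/(n+1)$ there. At such a site, $\sigma(\lambda-\xi)\ge1/(2n+2)$. By the maximality of $n$ and Lemma~\ref{l:n}, the probability $p$ of not being damping satisfies $p\le2\ee^{-\ell/(n+1)}$ and $p\to0$.

Tile $\ZZ^2$ by squares of side $j:=\lceil4\sqrt{n+1}\rceil$. The probability that at most half of a given square is damping is at most $2^{j^2}p^{j^2/2}\le(p/2)^{j^2/4}\le\ee^{-4\ell}$. So eventually more than half of every square meeting $\Lambda$ is damping. By the Poincar\'e inequality, the sum of $v^2$ over such a square is at most $Cj^2$ times the energy of $v$ in the square, plus $C$ times the sum of $v^2$ over its damping sites.

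Writing $\mathcal F$ for the left side of the claim, we obtain $\sum v^2\le Cn\mathcal F$. Hence
\[
\Big(1+\frac1{\ln n}\Big)\mathcal F\ge\cE(v)+\frac1{Cn\ln n}\sum v^2,
\]
and \eqref{e:G2} completes the proof.
\end{proof}

The next lemma shows that the capacity $q$ can be achieved at negligible cost.

\begin{lemma}\label{l:collar}
Fix a profile $w:A\to(0,\infty)$ with $\nu(w)>1$. There is an integer $r=r(\ell)\le\ell$, with $A\subset B_r$, such that the event
\[
\mathcal H:=\{\sigma(a(\ell)-\xi)\le1/n\text{ on }B_r\setminus A\}
\]
has probability $\ee^{-o(\ell)}$ and the following holds for large $\ell$. If $\mathcal H$ occurs, $\lambda\le a(\ell)$ and $\sigma(\xi-\lambda)\ge qw$ on $A$, then \eqref{e:plant} holds.
\end{lemma}

\begin{proof}
We have $\PPP(\mathcal H)\ge\ee^{-\ell|B_r|/n}$. Under the stated conditions, every $v$ supported in $B_r$ with $|v|\le1$ satisfies
\[
\sum\sigma(\xi-\lambda)v^2-\cE(v)\ge q\sum_Awv^2-\cE(v)-|B_r|/n .
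\]
It suffices to make the right side positive with $|B_r|=o(n)$. If $d\ge3$, then \eqref{e:G3} provides a fixed $r$ and $v$.

If $d=2$, choose $\alpha>0$ with $(1-2\alpha)\sum w>1$, and let $r:=\lfloor n^{1/2-\alpha}\rfloor$. Take for $v$ the second minimiser in \eqref{e:G2}, which has values in $[0,1]$. Then $\cE(v)\sim q/(1-2\alpha)\to0$, so $v\to1$ on $A$. Also $|B_r|/n=o(q)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:peaks}}
We choose first $c$ and then $\eps$ sufficiently small. In both cases we put $\ell_1:=(1-\eps)\ell$ and $\gamma:=\lambda^--a(7c\ell)$. By Lemma~\ref{l:cost}, any other site within distance $2R$ of a peak has cost at most $(6c+\eps)\ell\le7c\ell$. This is the second half of (P3).

\smallskip\noindent\emph{Case I.} Let $\lambda^-:=a(\ell_1)$ and $c_0:=\frac12$. Eventually every site of $\Lambda$ with $\xi>\lambda^-$ is a peak. So $\check\xi\le\lambda^-$ on $\Lambda$, and (P2) holds. By Lemma~\ref{l:cost} and \eqref{e:RV}, $\max_\Lambda\xi-\lambda^-\le3\eps\rho\le\gamma/K$ if $\eps$ is small. This gives (P3).

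The event $\{E_0\ge\ell_1+\eps\ell/2,\ F_0\ge\eps\ell/4\}$ has probability $\ee^{-(1-\eps/4)\ell}$. Since $\theta\to\infty$ and $\rho$ is regularly varying, $1/b(\eps\ell/4)=o(\rho)$. So on this event $\lambda(\{0\})=\xi(0)-1/\sigma(0)\ge\lambda^-+\eps\rho/4$. Lemma~\ref{l:plant} with $r=0$ gives (P1).

\smallskip\noindent\emph{Case II.} Fix $\vartheta_1$ strictly between $\vartheta_d$ and $\liminf\theta/q$. By Lemma~\ref{l:n}, for each fixed $x\in(0,1)$,
\begin{equation}\label{e:deep}
\rho\,b(x\ell)\ge\vartheta_1\tilde q\qquad\text{for large }\ell .
\end{equation}
Define
\[
\lambda^-:=\sup_{0<f<\ell_1}\big\{a(\ell_1-f)-\tilde q/b(f)\big\}.
\]
This is the best value of $\xi-\tilde q/\sigma$ at a site of cost at most $\ell_1$. Taking $f=\ell/4$ shows that $a(\ell)-C_0\rho\le\lambda^-\le a(\ell_1)$. In particular $\lambda^-=a(\ell_0)$ for some $\ell_0\in[c_0\ell,\ell]$. Eventually $\max_\Lambda\xi-\lambda^-\le(C_0+1)\rho$, while $\gamma\ge(\ln\frac1{7c}-C_0-1)\rho$. So (P3) holds if $c$ is small.

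To prove (P1), take $f$ attaining the supremum up to $\eps\rho/20$. Then $\ell_1-f\in[c_0\ell,\ell]$. The event $\{E_0\ge\ell_1-f+\eps\ell/2,\ F_0\ge f+\eps\ell/4\}$ has probability $\ee^{-(1-\eps/4)\ell}$. On it, $\xi(0)-\tilde q/\sigma(0)\ge\lambda^-+\eps\rho/3$ by \eqref{e:RV}. Put $\lambda:=\lambda^-+\eps\rho/4\le a(\ell)$. By \eqref{e:deep},
\[
\sigma(0)(\xi(0)-\lambda)\ge\tilde q+\eps\rho\,\sigma(0)/12\ge q(1+\eps\vartheta_d/13).
\]
Now apply Lemma~\ref{l:collar} with $A=\{0\}$, and then Lemma~\ref{l:plant}.

Finally, suppose that (P2) fails for $B=\Lambda\cap B_R(x)$. Let
\[
A:=\{y\in B\setminus\Pi:\xi(y)>\lambda^-\},\qquad w:=\sigma(\xi-\lambda^-)/\tilde q\quad\text{on }A.
\]
We show that the cost of $A$ is too large. Each site of $A$ has cost in $[c_0\ell,\ell_1]$. Hence $w\le1$ by the definition of $\lambda^-$. Also $|A|\le N:=\lceil2/c_0\rceil$ by Lemma~\ref{l:cost}, provided $3Nc<1$. By \eqref{e:RR}, some $v$ supported in $B$ satisfies
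\[
\tilde q\sum_Awv^2>\cE(v)+\sum\sigma(\lambda^--\xi)^+v^2 .
\]
So $\nu(w)>1$, by \eqref{e:G3} if $d\ge3$ and by Lemma~\ref{l:cap} if $d=2$.

Put $f:=c\ell\vee\max_{y\in A}F_y$ and $\vartheta:=\rho\,b(f)/\tilde q\ge\vartheta_1$. For $y\in A$ we have $\xi(y)\ge\lambda^-+\rho w(y)/\vartheta$. So \eqref{e:RV} and Lemma~\ref{l:var} give
\[
\sum_{y\in A}E_y\ge\ell_0\sum_{y\in A}\ee^{w(y)/\vartheta}-o(\ell)\ge\ell_0\ee^{1/\vartheta}+c_0c_1\ell-o(\ell).
\]
On the other hand, $a(\ell_0\ee^{1/\vartheta}+c\ell)-\tilde q/b(f)>\lambda^-$ by \eqref{e:RV}. The definition of $\lambda^-$ then forces $\ell_0\ee^{1/\vartheta}+c\ell+f>\ell_1$. Since $\sum_AF_y\ge f-c\ell$, the cost of $A$ is at least
\[
(1-\eps-2c+c_0c_1-o(1))\,\ell .
\]
The constants $c_0,c_1,N$ do not depend on $c$ or $\eps$. For small $c$ this contradicts Lemma~\ref{l:cost}.\qed

\section{Competition between the peaks}\label{s:comp}

\subsection{Averaging over the heights of the peaks}

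\begin{lemma}\label{l:dens}
Fix $j\ge0$, and let $z_0,\dots,z_j\in\Lambda$ be distinct. Let $\cB$ be an event with the following property: when all variables other than $E_{z_1},\dots,E_{z_j}$ are fixed, the set of vectors $(\xi(z_1),\dots,\xi(z_j))$ for which $\cB$ occurs has $\ell^\infty$-diameter at most $h$. Then
\[
\PPP(\cB,\ z_0,\dots,z_j\in\Pi)\le|\Lambda|^{-(j+1)}\,h^j\,T^{(j+1)d\eps+o(1)}.
\]
\end{lemma}

\begin{proof}
At a peak $E_z\in[c_0\ell,2\ell]$, and on this interval $a'\ge T^{-o(1)}$. So, given the other variables, each $E_{z_i}$ with $i\ge1$ is confined to an interval of length $hT^{o(1)}$. Put $g(F):=1\wedge\ee^{F-(1-\eps)\ell}$. The density of $E_{z_i}$ is at most $g(F_{z_i})$ wherever $z_i\in\Pi$, and $\PPP(z_0\in\Pi\mid F_{z_0})\le g(F_{z_0})$. Finally, $\EEE g(F_0)\le(1+\ell)\ee^{-(1-\eps)\ell}=|\Lambda|^{-1}T^{d\eps+o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ties}]
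Fix $z_0,\dots,z_j$, and all of the environment except the vector $\zeta=(\xi(z_1),\dots,\xi(z_j))$. The path events $\cC_i$ do not depend on $\zeta$. Let $W_i(\zeta):=U_\Lambda(t)Q_t(\cC_i)$.

Suppose that the sites are tied for both $\zeta$ and $\zeta'$. After exchanging the two vectors if necessary, $h:=\|\zeta'-\zeta\|_\infty=\zeta'_i-\zeta_i$ for some $i\ge1$. Passing from $\zeta$ to $\zeta'$ multiplies the weight of a path by $\exp\sum_{i'\ge1}(\zeta'_{i'}-\zeta_{i'})J_t(z_{i'})$. Hence
\[
W_i(\zeta')\ge\ee^{\frac34hT^{1-c}}W_i(\zeta),\qquad W_0(\zeta')\le\ee^{\frac14hT^{1-c}}W_0(\zeta).
\]
At a tie, $W_i/W_0\in[T^{-2},T^2]$. So $h\le8T^{c-1}\ln T$. Apply Lemma~\ref{l:dens}, sum over the sites, and recall that $\eps<c/(10d)$.
\end{proof}

\begin{lemma}\label{l:gap}
Eventually $|\Pi|\le T^{2d\eps}$, and $|\lambda_z-\lambda_y|\ge\eta$ for all $z\in\Pi^*$ and $y\in\Pi\setminus\{z\}$.
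\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l:dens} with $j=0$ and Markov's inequality. For the second, let $|y-z|>2R$. Let $\cB$ be the event that $\lambda_z\ge\lambda^-$, that $|\lambda_z-\lambda_y|<\eta$, and that the bounds of (P3) hold at $z$ and on $B_{2R}(z)\setminus\{z\}$.

On $\cB$, a maximiser $v$ in \eqref{e:RR} for $\lambda_z$ satisfies
\[
0\le\sum\sigma(\xi-\lambda^-)v^2\le\gamma/K-\gamma\big(1-\sigma(z)v(z)^2\big),
\]
so $\sigma(z)v(z)^2\ge\frac12$. Raising $\xi(z)$ by $h$ therefore raises $\lambda_z$ by at least $h/2$, and it leaves $\lambda_y$ unchanged. So Lemma~\ref{l:dens} applies with $z_0=y$, $z_1=z$ and $h=4\eta$. The sum over all pairs is $O(T^{-c/4})$, and the Borel-Cantelli lemma applies.
\end{proof}

\subsection{Proof of Proposition~\ref{p:paths}}\label{ss:paths}
Let $x\in D\subset\Lambda$. If $D\cap B_R(x)$ contains a peak $y$, it lies in $B_{2R}(y)$ and its eigenvalue is at most $\lambda_y$. Otherwise its eigenvalue is at most $\lambda^-$, by (P2). So Lemmas~\ref{l:glob} and~\ref{l:gap} give
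\[
\lambda(\Lambda\setminus\Pi^*)\le\tfrac12(\lambda^-+\lambda^+)+\eta,\qquad\lambda^{\check\xi}(\Lambda)\le\lambda^-+\eta,
\]
and, for $z\in\Pi^*$,
\begin{equation}\label{e:Dz}
\lambda(D_z\setminus\{z\})+\eta/2\le\lambda_z\le\lambda(D_z)\le\lambda_z+C\ell/S.
\end{equation}

\smallskip\noindent\emph{Proof of (i).} A path in $\Lambda$ that lies in no $\cA_y$, $y\in\Pi^*$, avoids $\Pi^*$. By Lemma~\ref{l:mass}, such paths have total weight at most $T^C\ee^{t((\lambda^-+\lambda^+)/2+\eta)}$. Since $\xi\le\check\xi+\gamma\id_\Pi$, the paths with $J_t(\Pi)\le2T^{1-c}$ have total weight at most $T^C\ee^{2\gamma T^{1-c}+t(\lambda^-+\eta)}$. Compare both bounds with (P1), using $\lambda^+-\lambda^-=T^{o(1)}$.

\smallskip\noindent\emph{Proof of (ii).} We compare the solution with an eigenfunction, following the idea of \cite[Theorem~4.1]{GKM} and \cite[Proposition~3.14]{MP}. Write $\lambda:=\lambda(D_z)$, $p_s:=p_s^{D_z}$ and $m_s:=m_s^{D_z}$. Let $v\ge0$ be a maximiser in \eqref{e:RR} for $D_z$, and let $\phi:=\sigma v/\sum\sigma v$. Then
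\begin{equation}\label{e:eig}
\sum_yp_s(x,y)v(y)=\ee^{\lambda s}v(x),\qquad\sum_x\phi(x)p_s(x,y)=\ee^{\lambda s}\phi(y).
\end{equation}

If $|x-z|>R$, a path from $x$ either avoids $z$ or leaves $B_R(x)$. By \eqref{e:Dz} and Lemmas~\ref{l:mass} and~\ref{l:speed}(ii),
\begin{equation}\label{e:far}
\ee^{-\lambda S}m_S(x)\le T^C\ee^{-S\eta/2}+\ee^{2kS-R}\le\ee^{-T^{c/4}}.
\end{equation}
If $|x-z|\le R$, a path from $x$ that ends outside $B_{2R}(z)$ must leave $B_R(x)$. So \eqref{e:eig} with $s=S$ gives
\begin{equation}\label{e:farmass}
\sum_{y\notin B_{2R}(z)}\phi(y)\le\ee^{-T^{c/4}}.
\end{equation}

Sum the equation $\Delta v=\sigma(\lambda-\xi)v$ over $D_z$. The left side has a non-positive sum, so $\lambda\le\sum\xi\phi$. By (P3),
\[
0\le\sum(\xi-\lambda^-)\phi\le\gamma/K-\gamma\sum_{0<|y-z|\le2R}\phi(y).
\]
Together with \eqref{e:farmass}, this gives $\phi(z)\ge1-2/K$.

Next, let $x$ be a maximum point of $v$. Then $\Delta v(x)\le0$, so $\xi(x)\ge\lambda$. By \eqref{e:eig} and \eqref{e:far}, $|x-z|\le R$. So $x=z$ by (P3). It follows that $1=\sum\sigma v^2\le v(z)\sum\sigma v$, and hence $\sigma(z)v(z)^2\ge\phi(z)$. Now \eqref{e:diag} and \eqref{e:eig} yield, for all $s\ge0$,
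\begin{equation}\label{e:sand}
\phi(z)\le\ee^{-\lambda s}p_s(z,z)\le\ee^{-\lambda s}m_s(z)\le1/\phi(z).
\end{equation}
This proves (ii), by the strong Markov property at the hitting time $\tau_z$ of $z$.

\smallskip\noindent\emph{Proof of (iii).} Let
\[
I_s:=\ee^{\int_0^s(\xi(X_r)-\lambda)\dd r}\id\{X_{[0,s]}\subset D_z\},\qquad h_x(s):=\EE_x[I_{\tau_z};\tau_z\le s].
\]
By \eqref{e:sand},
\begin{equation}\label{e:weight}
\tfrac12h_0(t)\le\ee^{-\lambda t}U_\Lambda(t)Q_t(\cA_z)\le2h_0(t).
\end{equation}
Fix a peak $y\in D_z\setminus\{z\}$. For the time spent at $y$ before $\tau_z$, use the Markov property at $\tau_y$, then \eqref{e:diag}, \eqref{e:Dz} and the monotonicity of $h_y$:
\begin{align*}
\EE_0[I_{\tau_z}J_{\tau_z}(y);\tau_z\le t]
&=\EE_0\Big[I_{\tau_y}\int_0^{t-\tau_y}\ee^{-\lambda s}p_s^{D_z\setminus\{z\}}(y,y)\,h_y(t-\tau_y-s)\,\dd s;\ \tau_y<\tau_z\wedge t\Big]\\
&\le\frac2\eta\,\EE_0\big[I_{\tau_y}h_y(t-\tau_y);\tau_y<\tau_z\wedge t\big]\le\frac2\eta\,h_0(t).
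\end{align*}
For the time spent at $y$ after $\tau_z$, note that $p_r(z,y)\le2\ee^{\lambda r}\phi(y)$ by \eqref{e:eig}. So for $s\le2T$, Lemma~\ref{l:mass} and \eqref{e:farmass} give
\[
\EE_z[I_sJ_s(y)]=\ee^{-\lambda s}\int_0^sp_r(z,y)\,m_{s-r}(y)\,\dd r\le T^C\phi(y)\le1.
\]
With \eqref{e:sand} and \eqref{e:weight}, these two bounds show that $Q_t[J_t(y);\cA_z]\le(10/\eta)Q_t(\cA_z)$. Summing over the at most $T^{2d\eps}$ peaks proves (iii).\qed

\section{Failure of complete localisation}\label{s:fail}

We show that a solution concentrated on one site cannot grow faster than a certain rate. We then exhibit a configuration of several sites with a larger eigenvalue.

\subsection{The growth rate of a localised solution}
Let
\[
\omega(t):=\sum_xu_\Lambda(t,x)^2/U_\Lambda(t)^2,\qquad\Omega_T:=\frac1T\int_0^T(1-\omega(t))\,\dd t .
\]
If \eqref{e:CL} holds, then $\Omega_T\to0$ in probability, by Lemma~\ref{l:speed}(iii) and bounded convergence.

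For $\mu\ge\max_\Lambda\xi$, let $G$ be the inverse of $-\Delta+\sigma(\mu-\xi)$ on $\Lambda$ with zero boundary conditions. It is a symmetric positive definite matrix with non-negative entries, and
\begin{equation}\label{e:Gxx}
G(x,x)^{-1}=\min\Big\{\cE(v)+\sum\sigma(\mu-\xi)v^2:\ v(x)=1,\ \operatorname{supp}v\subset\Lambda\Big\}\le1+\sigma(x)(\mu-\xi(x)).
\end{equation}

\begin{lemma}\label{l:growth}
Let $\Theta>0$ and $C_1\ge1$. Suppose that $\sigma(x)G(x,x)\le1/\Theta$ and $\sigma(y)G(x,x)\le C_1/\Theta$ for all $x,y\in\Lambda$. Then for all $x\in\Lambda$,
\[
\frac1T\ln u_\Lambda(T,x)\le\mu-\Theta+C_1\Theta\,\Omega_T+\frac1{2T}\ln\frac{G(0,0)}{G(x,x)}.
\]
\end{lemma}

\begin{proof}
Write $u=u_\Lambda(t,\cdot)$, $M:=\langle u,Gu\rangle$ and $P:=\sum u^2/\sigma$. The equation for $u$ gives $G\,\partial_tu=\mu Gu-u/\sigma$. Hence $M'=2\mu M-2P$. Splitting $M$ into its diagonal and off-diagonal parts,
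\[
M\le\frac P\Theta+\max_xG(x,x)\,\frac{1-\omega}\omega\sum u^2\le\frac P\Theta\Big(1+C_1\frac{1-\omega}\omega\Big).
\]
So $P/M\ge\Theta(1-C_1(1-\omega))$. Integrate $(\ln M)'$ over $[0,T]$, and use $M(0)=G(0,0)$ and $M(T)\ge G(x,x)u_\Lambda(T,x)^2$.
\end{proof}

Below we write $\bar a:=a(\ell)\vee\max_\Lambda\xi$. By Lemma~\ref{l:cost}, $\bar a=a(\ell)+o(\rho)$ almost surely.

\subsection{Proof of Theorem~\ref{t:2}(1) for bounded traps}
Let $\eps>0$ be small, and put $\lambda:=a(\ell)-(1-\eps)/\bar\sigma$. Consider the event that
\[
E_0\ge(1-3\eps)\ell,\qquad\sigma(0)\ge(1-\eps)\bar\sigma,\qquad E_y\ge\eps\ell/(2d)\ \text{ for }|y|=1.
\]
Its probability is at least $\ee^{-(1-\eps)\ell}$ for large $\ell$. On it, $\sigma(0)(\xi(0)-\lambda)\ge1-C\eps$, and $\sigma(y)(\lambda-\xi(y))\le C\ln(1/\eps)$ for $|y|=1$, with $C$ independent of $\eps$. For $v=\id_0+\sqrt\eps\,\id_{e_1}$ and small $\eps$ we get
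\[
\sum\sigma(\xi-\lambda)v^2-\cE(v)\ge\sqrt\eps/d-C\eps\ln(1/\eps)>0 .
\]
So Lemma~\ref{l:plant} gives a site $x$ with $\sigma(x)(\lambda-\xi(x))\le\ell$ and $T^{-1}\ln u_\Lambda(T,x)\ge\lambda-o(1)$.

Now take $\mu:=\bar a+m$ with $m:=2/(\eps\delta_\sigma)$. In \eqref{e:Gxx}, each neighbour $y$ of the base point contributes at least
\[
\tfrac1{2d}\big((1-v(y))^2+\delta_\sigma m\,v(y)^2\big)\ge\tfrac1{2d}(1-\eps/2).
\]
So Lemma~\ref{l:growth} applies with $\Theta:=m+(1-\eps/2)/\bar\sigma$ and $C_1:=\bar\sigma/\delta_\sigma$. At the site $x$ its last term is at most $o(1)$, by \eqref{e:Gxx}. Since $\mu-\Theta=\lambda-\eps/(2\bar\sigma)+o(1)$, we conclude that $\liminf\Omega_T>0$ almost surely. So \eqref{e:CL} fails.\qed

\subsection{Proof of Theorem~\ref{t:2}(2b)}
By \eqref{e:crit}, there are $\vartheta_1>\limsup\theta/q$ and a profile $w:A\to(0,1)$ with $\nu(w)>1$ and $\sum_A\ee^{(w-1)/\vartheta_1}<1$. Put $\beta_x:=1-\eps-w(x)/(1-\eps)$. Fix $\eps>0$ so small that all $\beta_x$ are positive and
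\[
\sum_{x\in A}\big(\ee^{-\beta_x/\vartheta_1}+\eps\big)<1-2\eps,\qquad\limsup\theta/q<(1-\eps)\vartheta_1 .
\]
Since $b(\ell)\le Cq/\rho\le\ell^{o(1)}$, there are infinitely many $T$ with $b(\eps\ell)\ge(1-\eps)b(2\ell)$; otherwise $b$ would grow at least like a positive power. We restrict to such $T$. Then $\Theta_0:=q/b(2\ell)$ satisfies $\rho/\vartheta_1\le\Theta_0\le C$.

Let $\lambda:=a(\ell)-(1-\eps)\Theta_0$. By \eqref{e:RV}, the event
\[
\xi(x)\ge a(\ell)-\rho\beta_x/\vartheta_1\quad\text{and}\quad F_x\ge\eps\ell\qquad\text{for all }x\in A
\]
has probability at least $\ee^{-(1-2\eps)\ell}$. On it, $\xi-\lambda\ge\Theta_0w/(1-\eps)$ on $A$, and hence $\sigma(\xi-\lambda)\ge qw$ there. Lemmas~\ref{l:collar} and~\ref{l:plant} give a site $x$ with $\sigma(x)(\lambda-\xi(x))\le\ell$ and $T^{-1}\ln u_\Lambda(T,x)\ge\lambda-o(\Theta_0)$.

Now take $\mu:=\bar a$. Eventually $\sigma\le b(2\ell)$ on $\Lambda$, and the diagonal entries of $G$ are at most $1/\tilde q$ by Lemma~\ref{l:cap}. So Lemma~\ref{l:growth} applies with $\Theta:=\tilde q/b(2\ell)\sim\Theta_0$ and $C_1=1$. At the site $x$ its last term is at most $o(\Theta_0)$, by \eqref{e:Gxx}. Therefore
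\[
a(\ell)-(1-\eps)\Theta_0\le a(\ell)-\Theta_0+\Theta_0\Omega_T+o(\Theta_0).
\]
So $\Omega_T\ge\eps-o(1)$ almost surely along our sequence, and \eqref{e:CL} fails.\qed

\section{The scaling limit of the localisation site}\label{s:limit}

We complete the proof of Theorem~\ref{t:1}. Assume Case I with $\xi(0)$ unbounded above, take $K=10$, and let $t\in[T,2T]$. Then $a$ is regularly varying, $\rho\le Ca_t$, $d_t\sim\rho/\ell$ and $1\le|\Lambda|r_t^{-d}\le\ee^{C\sqrt\ell}$. The use of truncated eigenvalues and of Harris' inequality below follows \cite[Section~4]{MPS}.

\subsection{Convergence of truncated eigenvalues}
Put $\underline a:=a(\ell/2)$. Let $\hat\lambda_z$ be the principal eigenvalue in $B_{2R}(z)$ when $\xi$ is replaced by $\xi\wedge\underline a$ away from $z$. By (P3), every peak satisfies $\lambda_z\le\hat\lambda_z$, with equality if $|z|\le L/2$. For $\mu\ge\underline a$, \eqref{e:RR} shows that $\hat\lambda_0>\mu$ if and only if $\xi(0)>\mu+\beta(\mu)$, where
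\begin{equation}\label{e:beta}
\beta(\mu):=\frac1{\sigma(0)}\min_{v(0)=1,\ \operatorname{supp}v\subset B_{2R}}\Big\{\cE(v)+\sum_{x\ne0}\sigma(x)\big(\mu-\xi(x)\wedge\underline a\big)v(x)^2\Big\}.
\end{equation}
The function $\beta$ is independent of $\xi(0)$. It is concave and non-decreasing, and $0\le\beta\le1/\sigma(0)$.

\begin{lemma}\label{l:tail}
There is a scale $A_t=a(\ell)+o(\rho)$ such that $Y_z:=(\hat\lambda_z-A_t)/d_t$ satisfies, for each $y_0>0$,
\[
\PPP(Y_0>y)=r_t^{-d}\ee^{-y+o(1+|y|)}+o(1/|\Lambda|)\qquad\text{uniformly in }y\in[-y_0,\ell^{3/4}].
\]
\end{lemma}

\begin{proof}
The function $\mu\mapsto\PPP(\hat\lambda_0>\mu)$ is continuous on $(\underline a,\infty)$. For small fixed $\zeta>0$, it is at most $\ee^{-(1+\zeta/2)\ell}$ at $a(\ell)+\zeta\rho$. At $a(\ell)-\zeta\rho$ it is at least
\[
\PPP\big(\xi(0)>a(\ell)-\zeta\rho/2\big)\,\PPP\big(\sigma(0)\ge2/(\zeta\rho)\big)\ge\ee^{-(1-\zeta/4)\ell},
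\]
because $\theta\to\infty$. So there is $A_t=a(\ell)+o(\rho)$ with $\PPP(\hat\lambda_0>A_t)=r_t^{-d}$.

Now let $\zeta\to0$ so slowly that $\zeta\ell\to\infty$ and $\PPP(\xi(0)>A_t+\zeta\rho/2)=o(1/|\Lambda|)$. For $\mu=A_t+yd_t$, the properties of $\beta$ give
\[
|\beta(\mu)-\beta(A_t)|\le\beta(A_t)\frac{|\mu-A_t|}{A_t-\underline a}\le C\beta(A_t)\,|y|\,d_t/\rho .
\]
If $\beta(A_t)>\zeta\rho$, then $\mu+\beta(\mu)\ge A_t+\zeta\rho/2$. So this case contributes $o(1/|\Lambda|)$ to $\PPP(Y_0>y)$. Otherwise
\[
\mu+\beta(\mu)=A_t+\beta(A_t)+(1+o(1))yd_t=a(\ell)+o(\rho).
\]
In this range, $-\ln\PPP(\xi(0)>\cdot)$ has derivative $(1+o(1))/d_t$. Conditioning on $\beta$ and comparing with $y=0$ gives the claim.
\end{proof}

The variable $Y_z$ is independent of the family $(Y_x)_{|x-z|>4R}$. Moreover $Y_z>-y_0$ implies $\xi(z)>\lambda^-$. So the expected number of pairs of such sites in $\Lambda$ within distance $4R$ of each other is at most $C|\Lambda|R^d\ee^{-2(1-\eps)\ell}\to0$. By Lemma~\ref{l:tail} and the Chen-Stein theorem \cite{AGG}, the points $(z/r_t,Y_z)_{z\in\Lambda}$ converge to a Poisson process of intensity $\dd x\otimes\ee^{-y}\dd y$.

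This convergence holds on each cone $\{y>|x|/2-y_0\}$, where the limit has finitely many points. Indeed, by Lemma~\ref{l:tail}, the expected number of points in the cone with $|x|>M$ is small when $M$ is large. Here points with $y>\ell^{3/4}$ are negligible, because $|\Lambda|r_t^{-d}\le\ee^{C\sqrt\ell}$.

Let $\Psi^\alpha_z:=Y_z-(1-\alpha)|z|/r_t$, and let $z^*$ maximise $\Psi^0$ over $\Lambda$. The map $(x,y)\mapsto(x,y-|x|)$ turns the limiting intensity into $\ee^{-|x|}\dd x\otimes\ee^{-y}\dd y$. So $z^*/r_t$ converges in law to the density $2^{-d}\ee^{-|x|}$, and $Y_{z^*}$ is tight. The limiting maximiser is unique, so
\begin{equation}\label{e:sep}
\lim_{\alpha\downarrow0}\liminf_{t\to\infty}\PPP\Big(\Psi_{z^*}^{-\alpha}>\max_{z\in\Lambda\setminus\{z^*\}}\Psi^\alpha_z+\alpha\Big)=1.
\end{equation}
With probability tending to one, $z^*\in\Pi^*$ and $\lambda_{z^*}=\hat\lambda_{z^*}$.

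\subsection{Identification of the localisation site}

\begin{lemma}\label{l:travel}
Fix $\alpha\in(0,\frac12)$. With probability tending to one,
\begin{align*}
\ln\big(U_\Lambda(t)Q_t(\cA_z)\big)&\le tA_t+td_t(\Psi_z^\alpha+o(1))\qquad\text{for all }z\in\Pi^*,\\
\ln U_\Lambda(t)&\ge tA_t+td_t(\Psi_{z^*}^{-\alpha}-o(1)).
\end{align*}
\end{lemma}

\begin{proof}
For the upper bound we use the notation of Section~\ref{ss:paths}. Integrating out the waiting times shows that $h_0(\infty)$ is the sum of
\[
\prod_{i<j}\frac1{2d\,\big(1+\sigma(x_i)(\lambda-\xi(x_i))\big)}
\]
over the paths $0=x_0,\dots,x_j=z$ in $D_z$ that visit $z$ only at the end. The factors are positive by \eqref{e:Dz}.

Let $V$ equal $\xi$ within distance $2R$ of $\Pi$, and $\lambda-\eta$ elsewhere. In Case I we have $\xi\le\lambda^-\le\lambda-\eta$ on $\Lambda\setminus\Pi$, so $\xi\le V\le\lambda-\eta$ there. As in the proof of \eqref{e:Dz}, $\lambda^V(D_z\setminus\{z\})\le\lambda-\eta/2$. Let $\tau$ be the exit time from $D_z\setminus\{z\}$. By Lemma~\ref{l:mass}, the path sum with $V$ in place of $\xi$ is at most
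\[
\EE_0\big[\ee^{\int_0^\tau(V(X_s)-\lambda)\dd s}\big]\le1+2k\int_0^\infty\ee^{-\lambda s}m_s^{D_z\setminus\{z\},V}(0)\,\dd s\le T^C .
\]
Returning from $V$ to $\xi$ increases no factor. At an ordinary site further than $2R$ from $\Pi$, it multiplies the factor by at most $C/a_t$. By Lemma~\ref{l:speed}(i) and $|\Pi||B_{2R}|+\ell^2\le\sqrt T$, every path has at least $(1-\alpha/2)|z|-\sqrt T$ such sites. So $\ln h_0(\infty)\le-(1-\alpha)|z|\ln a_t+o(td_t)$. The upper bound now follows from \eqref{e:weight} and \eqref{e:Dz}.

For the lower bound, let first $d\ge2$. Call $z$ \emph{accessible} if some path from $0$ to $z$ of length at most $(1+\alpha/2)|z|$ has $\xi\ge-K_0$ and $\sigma\le K_0$ at all its sites other than $z$. We use \cite[Lemma~4.10]{MP}, in the uniform form recorded in \cite[Section~4.4.1]{MPS}. It states that in site percolation, the probability that no open path of length at most $(1+\alpha/2)|z|$ joins $0$ to $z$ tends to $0$, uniformly in $z$, as the density of open sites tends to $1$.

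Away from $z$, accessibility of $z$ and the event $\{Y_z>-y_0\}$ are both increasing in $\xi$ and decreasing in $\sigma$, by \eqref{e:beta}. Accessibility does not depend on the values at $z$. So by Harris' inequality and Lemma~\ref{l:tail}, for fixed $M$ and $y_0$, the expected number of inaccessible sites with $|z|\le Mr_t$ and $Y_z>-y_0$ is arbitrarily small when $K_0$ is large. Hence $z^*$ is accessible with probability arbitrarily close to one.

Apply \eqref{e:path} to the resulting path with $h=\lambda=\lambda_{z^*}\asymp a_t$. This is allowed since $r_t/a_t=o(t)$. With Proposition~\ref{p:paths}(ii), we get
\[
\ln U_\Lambda(t)\ge t\lambda_{z^*}-(1+\alpha)|z^*|\ln a_t-o(td_t),
\]
as required. If $d=1$, the straight path gives the same bound, by \eqref{e:d1} and the law of large numbers.
\end{proof}

Since $td_t=T^{1+o(1)}$ and $|\Pi|\le T$, Lemma~\ref{l:travel} and \eqref{e:sep} show that $\sum_{z\in\Pi^*\setminus\{z^*\}}Q_t(\cA_z)\to0$ in probability. By Proposition~\ref{p:paths}(i)--(ii) and Lemma~\ref{l:speed}(iii), $u(t,z^*)>U(t)/2$ with probability tending to one. On this event $Z_t=z^*$. This completes the proof of Theorem~\ref{t:1}.\qed

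\end{document}
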